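\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\Sl}{\mathbf{SL}(3,\mathbb{R})}
\newcommand{\na}{\nabla}
\newcommand{\cone}{\mathcal{C}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\osc}{osc}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Residues and ends of convex $\rp^2$ surfaces]
{Residues of Cubic Differentials and Ends of Convex $\rp^2$ Surfaces:
An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By work of Labourie \cite{labourie} and Loftin \cite{loftin01}, a convex
$\rp^2$ structure on a closed oriented surface of genus at least two
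amounts to a conformal structure together with a holomorphic cubic
differential. In \cite{loftin04} Loftin allows the surface to acquire
nodes, and reads off Goldman's length and twist parameters \cite{goldman}
at a node from the residue of the differential. We give short proofs of
the three theorems of that paper.

Let $\Sigma$ be a Riemann surface of finite type and negative Euler
characteristic, and let $U$ be a holomorphic cubic differential on
$\Sigma$ with poles of order at most 3 at the punctures. The
\emph{residue} $R$ at a puncture $\{z=0\}$ is the coefficient of
$z^{-3}dz^3$.

\begin{thm} \label{holonomy-thm}
The pair $(\Sigma,U)$ determines a properly convex $\rp^2$ structure on
$\Sigma$. The holonomy of a counterclockwise loop around a puncture of
residue $R$ has eigenvalues $e^{2\pi\lambda_j}$, where the $\lambda_j$ are
the roots, all real, of
\begin{equation} \label{char-poly}
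\lambda^3-3\,(2^{-\frac23})|R|^{\frac23}\lambda-\Imag R .
\end{equation}
It is parabolic if $R=0$, quasi-hyperbolic if $R\neq0$ and $\Real R=0$,
and hyperbolic if $\Real R\ne0$. Every conjugacy class of these three types
arises from some $R\in\co$.
\end{thm}

The residues $R$ and $-\bar R$ give the same holonomy. They are told apart
by the shape of the end.

\begin{thm} \label{twist-thm}
If $\Real R\neq0$, the vertical twist parameter of the end is infinite. It
is $-\infty$ if $\Real R>0$ and $+\infty$ if $\Real R<0$.
\end{thm}

We normalize $U$ by the same structure equations as \cite{loftin04}. The
signs in Theorem \ref{twist-thm} agree with those found by Nie
\cite[Theorem 1.3]{nie}, and are opposite to the ones printed in
\cite{loftin04}. The remark closing Section \ref{detail-sec} accounts for
the difference.

\begin{thm} \label{family-intro}
The holonomy and the vertical twist parameter of a pinching neck extend
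continuously to the bundle of regular cubic differentials over the
Deligne-Mumford compactification.
\end{thm}

The precise statement is Theorem \ref{families}. It needs no extra
hypothesis at nodes of residue zero, and it gives the rate at which the
twist parameter diverges.

The $\rp^2$ structure comes from a conformal metric solving an equation of
Wang \cite{wang}. In \cite{loftin04} this equation is solved by patching
together a background metric and building barriers adapted to each kind of
end, and again to each kind of neck. Convexity is deduced from Cheng and
Yau's theorem on complete affine spheres \cite{cheng-yau}, and the Jordan
form in the quasi-hyperbolic case from a theorem of Choi \cite{choi}. The
twist parameter is found by asymptotic integration along oblique rays,
which uses exponential decay estimates and a version of Levinson's theorem
with parameters. Nie's later treatment \cite{nie} yields more, including a
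converse and a metric on the boundary. It too rests on Cheng-Yau, and on
exponential estimates and a Stokes-type analysis in the style of
Dumas-Wolf \cite{dumas-wolf}.

None of these tools is used here, and we need no rate of convergence to the
flat metric. A single local inequality (Lemma \ref{schwarz}) does the work
of all the barriers. It gives existence and uniqueness, and the limit of
the metric in ends and in necks. Convexity follows from the ordinary
differential equation $F''=bF'+F$ with $|b|\le1$ (Proposition
\ref{convex}). Finally, the monodromy around a loop far out in the end is
close to an explicit matrix. Loftin uses the eigenvalues of this matrix. We
also use its \emph{eigenvectors}, which give the logarithmic derivatives of
the coordinates of the developing map (Lemma \ref{log-der}). Theorem
\ref{twist-thm} then comes down to a winding number. Theorems
\ref{holonomy-thm} and \ref{twist-thm} depend only on uniformization and
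textbook analysis and topology. Theorem \ref{family-intro} uses in addition
the standard description of degenerating Riemann surfaces.

Several ingredients are borrowed. Computing the eigenvalues as a limit over
loops is the method of \cite{loftin04}. Lemma \ref{schwarz} is Ahlfors's
argument \cite{ahlfors} applied to Wang's equation; related interior bounds
occur in \cite{dumas-wolf,nie}. Complete solutions are known to exist and
to be unique in much greater generality \cite{wan-au,li,nie}, and the case
$R=0$ is studied in depth by Benoist-Hulin \cite{benoist-hulin}. The idea
of proving convexity along projective geodesics is due to Labourie
\cite[Section 3.2]{labourie}, who treats closed manifolds. Lemma
\ref{jordan} belongs to the known classification of automorphisms of convex
domains \cite{marquis}. Deducing continuity from compactness and uniqueness
follows \cite{loftin04,loftin19}, and \cite{loftin19} already removes the
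hypothesis at residue zero by means of uniform barriers. We have not found
the eigenvector argument, or the rate in Theorem \ref{families}, in the
literature.

\section{Goldman's coordinates} \label{goldman-sec}

An open set $\Omega\subset\rp^2$ is \emph{properly convex} if it is the
projection of an open convex cone in $\re^3$ whose closure contains no
line. A properly convex $\rp^2$ structure on $\Sigma$ is given by a
diffeomorphism from the universal cover $\tilde\Sigma$ onto such an
$\Omega$, the developing map, which is equivariant for a homomorphism
$\hol\colon\pi_1\Sigma\to\Sl$.

Suppose $H\in\Sl$ has positive eigenvalues, and a single Jordan block for
each of them. It is called \emph{hyperbolic}, \emph{quasi-hyperbolic} or
\emph{parabolic} when the number of distinct eigenvalues is three, two or
one. In suitable coordinates a hyperbolic $H$ is the diagonal matrix
\begin{equation} \label{diag}
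H=\mathbf D(\alpha_1,\alpha_2,\alpha_3),\qquad
\alpha_1>\alpha_2>\alpha_3>0 .
\end{equation}
It preserves the \emph{principal triangle}
$T=\{[x_1,x_2,x_3]:x_j>0\}$. The open side $G$ of $T$ on the line $x_2=0$
is the \emph{principal geodesic}.

The ways of gluing two surfaces along $G/\langle H\rangle$ differ by the
matrices $\mathbf D(e^{-\sigma-\tau},e^{2\tau},e^{\sigma-\tau})$, where
$\sigma$ and $\tau$ are the \emph{horizontal} and \emph{vertical twist
parameters} \cite{goldman}. Thus if the second surface is moved into place
by $\mathbf D(d_1,d_2,d_3)$, then
\begin{equation} \label{twist-def}
\sigma=\frac12\log\left|\frac{d_3}{d_1}\right|,\qquad
\tau=\frac16\log\left|\frac{d_2^2}{d_1d_3}\right| .
\end{equation}
As $\tau\to-\infty$ the second surface collapses onto $G$, and as
$\tau\to+\infty$ it fills a principal triangle. Accordingly, as in
\cite{loftin04}, an end with holonomy (\ref{diag}) which develops into $T$
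is said to have vertical twist parameter
\begin{itemize}
\item $-\infty$ if $G\subset\partial\Omega$;
\item $+\infty$ if $T\cup G\subset\Omega$ and the other two sides of $T$
lie in $\partial\Omega$.
\end{itemize}

\section{Wang's developing map} \label{wang-sec}

\subsection{The structure equations}
In a local coordinate $z$, write the cubic differential as $U\,dz^3$, and
put
$$\rho=(2|U|^2)^{\frac13},\qquad g_U=\rho\,|dz|^2 .$$
Given a conformal metric $g=e^\psi|dz|^2$, consider the system
\begin{equation} \label{structure}
f_{zz}=\psi_zf_z+Ue^{-\psi}f_{\bar z},\qquad
f_{z\bar z}=\tfrac12e^\psi f
\end{equation}
for a real function $f$. Its invariant form is
\begin{equation} \label{invariant}
X(Yf)=df(\na_XY)+g(X,Y)f,\qquad \na=\hat\na+K .
\end{equation}
Here $\hat\na$ is the Levi-Civita connection of $g$, and $K$ is the real
symmetric tensor with $K(\partial_z,\partial_z)=Ue^{-\psi}\partial_{\bar z}$
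and $K(\partial_z,\partial_{\bar z})=0$. Since $U$ is holomorphic, the
integrability condition $(f_{zz})_{\bar z}=(f_{z\bar z})_z$ reduces to
\emph{Wang's equation}
\begin{equation} \label{wang-eq}
\Delta\psi=2e^\psi-2\rho^3e^{-2\psi},\qquad
\Delta=4\partial_z\partial_{\bar z}.
\end{equation}
The right side is strictly increasing in $\psi$. Note also that $g_U$
solves (\ref{wang-eq}) away from the zeros of $U$.

Let $g$ solve (\ref{wang-eq}) on $\Sigma$. By the Frobenius theorem, a
solution of (\ref{structure}) on $\tilde\Sigma$ is freely determined by its
1-jet at one point. Choose a basis of solutions and regard it as a map
$f=(f_1,f_2,f_3)^\top\colon\tilde\Sigma\to\re^3$. This is Wang's affine
sphere \cite{wang}. The vectors $f,f_z,f_{\bar z}$ are everywhere
independent, so the projection $[f]\colon\tilde\Sigma\to\rp^2$ is a local
diffeomorphism. For a deck transformation $\gamma$, the map $f\circ\gamma$
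is another basis, and so $f\circ\gamma=\hol(\gamma)f$ for a matrix
$\hol(\gamma)$. Its determinant is 1, because
$e^{-\psi}\det(f,f_z,f_{\bar z})$ is independent of the coordinate and is
constant by (\ref{structure}).

\subsection{Convexity}

\begin{prop} \label{convex}
If $g$ is a complete solution of (\ref{wang-eq}) and $g\ge g_U$, then $[f]$
is a diffeomorphism onto a properly convex domain $\Omega$.
\end{prop}

\begin{proof}
For a unit vector $v$ we have $|K(v,v)|_g=|U|e^{-3\psi/2}\le1$, since
$g\ge g_U$. Fix $p\in\tilde\Sigma$. For each unit vector $v$ at $p$, let
$c=c_v(s)$ be the curve with initial velocity $v$ for which
$\hat\na_{\dot c}\dot c$ is the component of $-K(\dot c,\dot c)$ normal to
$\dot c$. It has unit speed, so by completeness it is defined for all
$s\ge0$. Moreover $\na_{\dot c}\dot c=b(s)\dot c$ with $|b|\le1$. By
(\ref{invariant}), $F=f\circ c$ satisfies $F''=bF'+F$. Hence
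\begin{equation} \label{ray}
f(c_v(s))=P(s)f(p)+Q(s)\,df(v),
\end{equation}
where $P,Q$ are the scalar solutions with $(P,P')=(1,0)$ and
$(Q,Q')=(0,1)$ at $s=0$.

From $(e^{-\int b}P')'=e^{-\int b}P$ we get $P'\ge0$ and $P\ge1$. Then
$P''+P'\ge1$, so $P'\ge1-e^{-s}$ and $P\ge s$. The Wronskian $PQ'-QP'$ is
positive, so $Q/P$ increases strictly from 0.

Define a continuous map $E\colon T_p\tilde\Sigma\to\tilde\Sigma$ by
$E(sv)=c_v(s)$. By (\ref{ray}) and the monotonicity of $Q/P$, the map
$[f]\circ E$ is injective. So $E$ is injective, and it is open by
invariance of domain. Let $\ell_p$ be the linear form on $\re^3$ which is 1
on $f(p)$ and vanishes on the image of $df_p$. Then
\begin{equation} \label{height}
\ell_p\big(f(E(sv))\big)=P(s)\ge\max(1,s),
\end{equation}
so $E$ is also proper. Therefore $E$ is onto, and $[f]$ is injective.

Let $\cone$ be the open cone $\re_{>0}\,f(\tilde\Sigma)$. Any
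$q\in\tilde\Sigma$ is of the form $c_v(s)$, and (\ref{ray}) shows that the
rays through $f(c_v([0,s]))$ sweep out all positive combinations of $f(p)$
and $f(q)$. As $p$ is arbitrary, $\cone$ is convex.

Finally suppose $\pm e\in\overline\cone$. By (\ref{height}) each $\ell_p$
is nonnegative on $\overline\cone$, so $\ell_p(e)=0$ for all $p$. Thus
$e=df(Y)$ for a vector field $Y$. Differentiate this using
(\ref{invariant}) and take the coefficient of $f$, to get $g(X,Y)=0$ for
all $X$. So $e=0$.
\end{proof}

\section{Finding solutions} \label{finding-sec}

\subsection{A local bound}

\begin{lem} \label{schwarz}
If $\psi$ solves (\ref{wang-eq}) on the closed disk $D$ of radius $r$ about
$z_0$, then
$$e^{\psi(z_0)}\le\frac4{r^2}+\max_D\rho .$$
\end{lem}

\begin{proof}
The Poincar\'e density $e^\phi=4r^2(r^2-|z-z_0|^2)^{-2}$ satisfies
$\Delta\phi=2e^\phi$, has its minimum $4/r^2$ at $z_0$, and blows up on
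$\partial D$. So $\psi-\phi$ has an interior maximum. At that point
$e^\psi-\rho^3e^{-2\psi}\le e^\phi$, which implies $e^\psi\le e^\phi+\rho$
whether or not $e^\psi\le\rho$. Hence
$e^{\psi-\phi}\le1+\frac{r^2}4\max_D\rho$ throughout the disk. Evaluate at
$z_0$.
\end{proof}

We use three facts from elliptic theory.

First, let $\Theta(p,u)$ be smooth, for $p$ in a compact Riemannian surface
with smooth, possibly empty, boundary. If
$\Theta(\cdot,0)\le0\le\Theta(\cdot,m)$ for a constant $m\ge0$, then
monotone iteration gives a smooth solution of $\Delta u=\Theta(p,u)$ with
$0\le u\le m$ \cite[Section 9.3]{evans}.

Second, a locally uniformly bounded sequence of solutions $\psi$ of
(\ref{wang-eq}) has a subsequence converging smoothly on compact sets. The
same holds if $U$ varies in a convergent sequence. This follows from the
interior estimates for Poisson's equation \cite[Chapters 3, 4]{gt}.

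Third, on a disk $D$ of radius $r$ about $z_0$ we have
\cite[Theorem 3.9]{gt}
\begin{equation} \label{gradient}
|d\psi(z_0)|\le\mathrm{const}\cdot
\big(r^{-1}\osc_D\psi+r\sup\nolimits_D|\Delta\psi|\big).
\end{equation}

\subsection{Solving Wang's equation}
Let $h$ be the complete hyperbolic metric on $\Sigma$. Near a puncture put
$z=e^{iw}$ and $w=x+iy$. From now on $U$, $\rho$ and $\psi$ denote
coefficients in the coordinate $w$. As $y\to\infty$,
\begin{equation} \label{cusp}
U=-iR+O(e^{-y}),\qquad h\asymp y^{-2}|dw|^2 .
\end{equation}

\begin{prop} \label{exist}
Exactly one solution $g$ of (\ref{wang-eq}) on $\Sigma$ is bounded below by
a positive multiple of $h$. It satisfies $g\ge h$ and $g\ge g_U$.
\end{prop}

\begin{proof}
With $g=e^uh$ and $q=g_U/h$, the equation reads
$$\Delta_hu=2e^u-2-2q^3e^{-2u},$$
and $q^3$ is smooth. On a compact subsurface the right side is nonpositive
at $u=0$ and nonnegative at $u=\log(1+\max q)$. So there is a solution
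$u\ge0$ on each member of an exhaustion of $\Sigma$. By Lemma \ref{schwarz}
these solutions are locally uniformly bounded, and a subsequence converges
to a solution $g\ge h$.

Now let $g$ be any solution bounded below by a positive multiple of $h$,
and let $g'$ be either $g_U$ or another solution. The remaining assertions
follow if we show that $v=\log(g'/g)$ is nonpositive. By (\ref{wang-eq}),
$\Delta v>0$ wherever $v>0$. Near a puncture $\rho$ is bounded, so
$g'/|dw|^2$ is bounded by Lemma \ref{schwarz}, and (\ref{cusp}) gives
$v\le2\log y+O(1)$ on some region $y\ge y_0$. For $\epsilon>0$ the function
$v-\epsilon(y-y_0)$ thus tends to $-\infty$, and it has no positive
interior maximum. Letting $\epsilon\to0$, we find
$v\le\max(0,\max_{y=y_0}v)$ on this region. So if $v$ were positive
somewhere, it would attain a positive maximum on $\Sigma$, which is
impossible.
\end{proof}

Since $g\ge h$ is complete, Proposition \ref{convex} applies. This is the
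$\rp^2$ structure determined by $(\Sigma,U)$. The metric constructed in
\cite{loftin04} is also bounded below by a multiple of $h$, so the two
structures are the same. The surface $\Sigma$ may be closed in all of the
above.

\section{Holonomy type of the ends} \label{holo-sec}

\subsection{The monodromy of a cylinder}
Consider a punctured disk or an annulus in $\Sigma$ with coordinate
$z=e^{iw}$. After a choice of lift, $f$ is a function on a horizontal strip
in the $w$ plane, and $f(w+2\pi)=Hf(w)$ for the holonomy $H$. Let
$\mathbf X$ be the invertible matrix whose $j^{\rm th}$ column is
$(f_j,\partial_wf_j,\partial_{\bar w}f_j)^\top$. By (\ref{structure}),
$$
\partial_x\mathbf X=\mathbf{AX},\qquad
\mathbf A=\begin{pmatrix}
0&1&1\\
\frac12e^\psi&\psi_w&Ue^{-\psi}\\
\frac12e^\psi&\bar Ue^{-\psi}&\psi_{\bar w}
\end{pmatrix}.
$$
If $\Phi(w)$ is the solution operator of this equation from $w$ to
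$w+2\pi$, then
\begin{equation} \label{monodromy}
\Phi(w)\,\mathbf X(w)=\mathbf X(w)\,H^\top .
\end{equation}

Let $\xi_1,\xi_2,\xi_3$ be the roots of $2\xi^3=-iR$, and write
$$2\xi_j=\lambda_j-i\mu_j,\qquad\lambda_j,\mu_j\in\re .$$
For $\xi$ any one of these roots, put
$$
\mathbf A_R=\begin{pmatrix}
0&1&1\\
|\xi|^2&0&\xi^3/|\xi|^2\\
|\xi|^2&\bar\xi^3/|\xi|^2&0
\end{pmatrix},
$$
where the last two rows are zero if $R=0$. The eigenvalues of
$\mathbf A_R$ are the $\lambda_j$. This is clear for $R=0$. For $R\ne0$ the
three vectors $(1,\xi_j,\bar\xi_j)^\top$ are independent, and
\begin{equation} \label{eigenvectors}
\mathbf A_R\,(1,\xi_j,\bar\xi_j)^\top=\lambda_j\,(1,\xi_j,\bar\xi_j)^\top .
\end{equation}

To treat ends and necks together, call a horizontal line
\emph{$(R,\delta)$-flat} if its closed $\delta^{-1}$-neighborhood lies in
the strip and $|U+iR|\le\delta$ on that neighborhood. At a puncture of
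residue $R$, all sufficiently high lines are $(R,\delta)$-flat.

\begin{lem} \label{limit}
(a) Let $R\neq0$. On $(R,\delta)$-flat lines,
$\Phi\to e^{2\pi\mathbf A_R}$ as $\delta\to0$, uniformly over all such
lines in all pairs $(\Sigma,U)$.

(b) At a puncture of any residue $R$, $\Phi\to e^{2\pi\mathbf A_R}$ as
$y\to\infty$.
\end{lem}

\begin{proof}
It is enough to show that $\mathbf A\to\mathbf A_R$ uniformly along the
lines.

(a) On the unit disk about any point of the line, Proposition \ref{exist}
and Lemma \ref{schwarz} give
$$\min\rho\le e^\psi\le\max\rho+4(\delta^{-1}-1)^{-2},$$
the extrema being taken over the $\delta^{-1}$-neighborhood. So both $\rho$
and $e^\psi$ tend uniformly to $(2|R|^2)^{1/3}=2|\xi|^2>0$ on this disk.
Then $\osc\psi\to0$, and $\Delta\psi\to0$ by (\ref{wang-eq}). By
(\ref{gradient}), $\psi_w\to0$ at the center.

(b) Only the case $R=0$ remains. Then $\rho=O(e^{-2y/3})$. Lemma
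\ref{schwarz} with $r=y/2$, together with $g\ge h$, gives
$e^\psi\asymp y^{-2}$. So $e^\psi\to0$ and $Ue^{-\psi}\to0$. On the disk of
radius $y/2$ about $w$, $\osc\psi$ is bounded and $\Delta\psi=O(y^{-2})$.
By (\ref{gradient}), $\psi_w=O(y^{-1})$.
\end{proof}

\subsection{Jordan blocks}

\begin{lem} \label{jordan}
Suppose $\Sigma$ has a puncture. Then $\Omega$ is not a triangle. If
$\gamma\neq1$ and $H=\hol(\gamma)$ has positive eigenvalues, then each
eigenspace of $H$ is a line.
\end{lem}

\begin{proof}
The nonabelian free group $\pi_1\Sigma$ acts faithfully on $\Omega$. If
$\Omega$ were a triangle, a subgroup of finite index would fix the vertices
and so be abelian, which is absurd.

Suppose the eigenvalue $\alpha$ has an eigenspace of dimension at least
two. Then $B=\alpha^{-1}H=I+S$ preserves $\overline\cone$, and $S$ has rank
one. If $S^2=0$, then $B^n/|n|\to\pm S$ as $n\to\pm\infty$. So
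$\overline\cone$ contains $\pm Sv$ for every $v$ in the open set $\cone$,
contrary to proper convexity. If $S^2\ne0$, then $B$ is diagonalizable with
two distinct positive eigenvalues. The projections onto its two eigenspaces
are limits of positive multiples of powers of $B$, so they map
$\overline\cone$ into itself. Hence $\overline\cone$ is the sum of its
intersections with a plane and a line, that is, of a sector and a ray. This
makes $\Omega$ a triangle.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem \ref{holonomy-thm}]
The structure was constructed in Section \ref{finding-sec}. By
(\ref{monodromy}), $H$ has the same characteristic polynomial as each
$\Phi(w)$. By Lemma \ref{limit}(b), its eigenvalues are therefore
$e^{2\pi\lambda_j}$. The numbers $\lambda_j=\xi_j+\bar\xi_j$ are the roots
of $\lambda^3-3|\xi|^2\lambda-2\Real\xi^3$, which is (\ref{char-poly}).

If $R=0$, all the $\lambda_j$ vanish. If $R\neq0$, they are not all equal,
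and two of them coincide exactly when two of the $\xi_j$ are conjugate.
This means that $\xi^3$ is real, or $\Real R=0$. Lemma \ref{jordan} now
gives the conjugacy class.

Finally, for $\omega=e^{2\pi i/3}$, the map
$\xi\mapsto(2\Real\omega^j\xi)_{j=1,2,3}$ is a real linear isomorphism from
$\co$ onto the triples with sum zero. So every such triple comes from some
$R=2i\xi^3$.
\end{proof}

\section{Detailed structure of the ends} \label{detail-sec}

In this section $\Real R\neq0$, and the roots are numbered so that
$\lambda_1>\lambda_2>\lambda_3$.

\subsection{The eigenvectors of the monodromy}

\begin{lem} \label{log-der}
For each $\epsilon>0$ there is a $\delta>0$, depending only on $\epsilon$
and $R$, with the following property. If $H$ has the form (\ref{diag}),
then on every $(R,\delta)$-flat line
$$f_j\neq0\quad\mbox{and}\quad
\big|\,\partial_y\log|f_j|-\mu_j\,\big|<\epsilon,\qquad j=1,2,3.$$
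\end{lem}

\begin{proof}
By (\ref{monodromy}), the column
$(f_j,\partial_wf_j,\partial_{\bar w}f_j)^\top$ is an eigenvector of
$\Phi(w)$ for its $j^{\rm th}$ largest eigenvalue. By Lemma
\ref{limit}(a), $\Phi(w)$ is close to $e^{2\pi\mathbf A_R}$. The latter has
simple eigenvalues, so the eigenlines of $\Phi(w)$ are close to those in
(\ref{eigenvectors}). Thus $f_j\neq0$, and $\partial_wf_j/f_j$ is close to
$\xi_j$. Since $f_j$ is real and $2\partial_w=\partial_x-i\partial_y$, the
lemma follows on taking imaginary parts.
\end{proof}

We need the signs of two numbers. The points $p_j=(\lambda_j,\mu_j)$ form
an equilateral triangle centered at the origin, so $\lambda_1$ and
$\lambda_3$ equal $-\frac12\lambda_2\pm\frac{\sqrt3}2|\mu_2|$. The ordering
of the $\lambda_j$ then says that $\mu_2^2>3\lambda_2^2$. The imaginary
part of $2\xi_2^3=-iR$ reads
$$4\Real R=-\mu_2(\mu_2^2-3\lambda_2^2).$$
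Next define $a\in(0,1)$ and $\kappa\in\re$ by
$$p_2-ap_1-(1-a)p_3=(0,\kappa).$$
The inner product of this equation with $p_2$ is
$\frac32|p_2|^2=\kappa\mu_2$. Therefore
\begin{equation} \label{signs}
\mu_2\mbox{ and }\kappa\mbox{ are nonzero and have the sign of }-\Real R .
\end{equation}

\subsection{Hyperbolic ends}

\begin{proof}[Proof of Theorem \ref{twist-thm}]
By Theorem \ref{holonomy-thm} we may put $H$ in the form (\ref{diag}). By
Lemma \ref{log-der}, after changing the signs of some coordinates, all the
$f_j$ are positive on a half-plane $\{y\ge y_0\}$. Let $N\subset T$ be its
image under $[f]$. The half-plane is closed in $\tilde\Sigma$, being a
component of the preimage of a closed punctured disk. So $N$ is closed in
$\Omega$, and
\begin{equation} \label{boundary}
\overline N\cap\partial T\subset\partial\Omega .
\end{equation}

Identify $T$ with $\re^2$ by the coordinates
$$\theta=\frac{\log(x_1/x_3)}{\lambda_1-\lambda_3},\qquad
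\eta=\log\frac{x_2}{x_1^a\,x_3^{1-a}} .$$
Then $H$ acts by $(\theta,\eta)\mapsto(\theta+2\pi,\eta)$. So
$e^{\eta+i\theta}\circ[f]$ descends to a map from the half-cylinder
$\{y\ge y_0\}/2\pi\mathbb Z$ to $\co\setminus\{0\}$, under which each
horizontal circle winds once about 0. By Lemma \ref{log-der},
$\partial_y(\eta\circ[f])\to\kappa$ uniformly in $x$. Write $\pm$ for the
sign of $\kappa$, so that $\pm\eta\circ[f]\to\infty$ uniformly, and let $m$
be the maximum of $\pm\eta\circ[f]$ on $\{y=y_0\}$.

If $\pm\log|\zeta|>m$, then the images of the circle $y=y_0$ and of a very
high circle lie on opposite sides of the circle of radius $|\zeta|$ about
0. Their winding numbers about $\zeta$ differ, so $\zeta$ is a value of the
map. As $N$ is $H$-invariant,
$$N\supset\{\pm\eta>m\}.$$

If $\Real R>0$, then $\kappa<0$ by (\ref{signs}). Since $\eta\to-\infty$ at
each point of $G$, (\ref{boundary}) gives $G\subset\partial\Omega$.

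If $\Real R<0$, then $\kappa>0$. Since $\eta\to+\infty$ at each point of
the other two open sides of $T$, these sides lie in $\partial\Omega$. The
cone $\overline\cone$ then contains the three standard basis vectors, and
so $T\subset\Omega$. If a point of $G$ lay in $\partial\Omega$, all three
sides of $T$ would lie on supporting lines of $\Omega$. We would have
$\Omega=T$, contrary to Lemma \ref{jordan}. So $G\subset\Omega$.
\end{proof}

\begin{rem}
The sign can be checked on the flat cylinder with $R=2$, where $U=-2i$ and
$e^\psi=2$. There (\ref{structure}) is solved by
$f=(e^{\sqrt3x+y},e^{-2y},e^{-\sqrt3x+y})^\top$, and $[f]$ tends to $G$ as
$y\to\infty$. In \cite[Section 7.1]{loftin04} the substitution $\nu=\xi w$
with $\xi^3=2i/R$ is used to turn $-iR\,dw^3$ into $2\,d\nu^3$. This
requires the reciprocal value $\xi^3=-iR/2$. The correction reverses
$\arg\xi$, and exchanges the two cases without otherwise affecting them.
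The signs printed there are those for the normalization in which $U$ is
replaced by $-U$ in (\ref{structure}).
\end{rem}

\section{The boundary of the moduli space} \label{family-sec}

\subsection{Regular cubic differentials}
Let $C$ be a stable curve and $C^{\rm reg}$ the complement of its nodes. A
\emph{regular} cubic differential on $C$ is holomorphic on $C^{\rm reg}$,
and has poles of order at most 3 with opposite residues on the two sides of
each node. By Section \ref{finding-sec} it determines a metric $g$ and an
$\rp^2$ structure on each component of $C^{\rm reg}$.

The pairs $(C,U)$ form a V-manifold vector bundle over the Deligne-Mumford
compactification. Suppose $(C_n,U_n)\to(C,U)$ in a chart of its total
space. We use two standard properties of families of stable curves; see
Wolpert \cite{wolpert} and Hubbard-Koch \cite{hubbard-koch}.
\begin{enumerate}
\item[(i)] There are embeddings into $C_n^{\rm reg}$ of compact subsurfaces
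which exhaust $C^{\rm reg}$. Under them, suitable local holomorphic
coordinates on $C_n$ and the differentials $U_n$ converge smoothly to those
of $C$, and the hyperbolic metrics $h_n$ converge locally uniformly to $h$.
\item[(ii)] Each node has a neighborhood $\{zz'=0:|z|,|z'|<1\}$, which is
replaced in $C_n$ by a collar $\{zz'=t_n:|z|,|z'|<1\}$ with $t_n\to0$. The
embeddings preserve $z$ on one side of the node and $z'$ on the other.
\end{enumerate}

\subsection{Convergence of the developing maps}

\begin{prop} \label{converge}
Let $\Sigma$ be a component of $C^{\rm reg}$. Normalize $f_n$ so that its
1-jet at a base point of $\tilde\Sigma$ converges to that of $f$. Then
$f_n\to f$ smoothly on compact subsets of $\tilde\Sigma$, and
$\hol_n(\gamma)\to\hol(\gamma)$ for all $\gamma\in\pi_1\Sigma$. Each
compact subset of $\Omega$ lies in $\Omega_n$ for large $n$.
\end{prop}

\begin{proof}
The metrics $g_n$ are bounded below by $h_n$, and are locally uniformly
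bounded above by Lemma \ref{schwarz}. So every subsequence has a further
subsequence converging smoothly on compact subsets of $\Sigma$ to a
solution which is at least $h$. By Proposition \ref{exist} the limit is
$g$. Thus $g_n\to g$, and the coefficients of the linear system
(\ref{structure}) converge. Hence so do its solutions and its holonomy.

Each point of $\cone$ is interior to the cone spanned by three values of
$f$. The corresponding values of $f_n$ span a cone whose interior lies in
the convex cone $\cone_n$, and which contains a fixed neighborhood of the
point for large $n$. This proves the last assertion.
\end{proof}

\subsection{Twist parameters of a neck}
Fix a node, with residue $R$ on the side of $z$, and suppose
$\Real R\ne0$. Choose coordinates in which the holonomy $H$ of this end has
the form (\ref{diag}). By Proposition \ref{converge} the holonomy $H_n$ of
the neck tends to $H$. So for large $n$ it is hyperbolic, and its
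eigenlines converge. After multiplying $f_n$ by matrices which tend to the
identity, we may assume that $H_n$ also has the form (\ref{diag}).

If $t_n\neq0$, write $t_n=e^{i\beta_n-L_n}$ with $0\le\beta_n<2\pi$. This
choice of argument fixes the marking, which is otherwise defined only up to
Dehn twists. The collar lifts to the strip $0<y<L_n$, and $z'=e^{iw'}$ with
$$w'=\beta_n+iL_n-w .$$
The same construction on the other side of the node gives a second basis
$f_n'$ of solutions on this strip. It converges as a function of $w'$, and
we order it so that $w\mapsto w+2\pi$ again acts by the matrix $H_n$. Then
$$f_n=\mathbf D(d_{n,1},d_{n,2},d_{n,3})\,f_n',$$
since the change of basis commutes with $H_n$. This is the matrix which
glues the two sides, and (\ref{twist-def}) defines the twist parameters
$\sigma_n,\tau_n$ of the neck. Other convergent normalizations of the two
sides change them by bounded amounts. If $t_n=0$, we let
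$\tau_n=\pm\infty$ be the parameter of the end on the side of $z$.

\subsection{Results}

\begin{thm} \label{families}
Let $(C_n,U_n)\to(C,U)$, and fix one side of a node of $C$, with residue
$R$.
\begin{enumerate}
\item In suitable coordinates, the holonomy around the neck converges to
the holonomy of the end. In particular its eigenvalues converge to those
given in Theorem \ref{holonomy-thm}.
\item If $\Real R\neq0$, then $\tau_n$ tends to the vertical twist
parameter of the end. More precisely, along the indices with $t_n\ne0$,
$$\frac{\tau_n}{\log(1/|t_n|)}\to\frac{\mu_2}2,\qquad
\frac{\sigma_n}{\log(1/|t_n|)}\to\frac{\mu_3-\mu_1}2 .$$
\item Suppose the parameter of the end is $+\infty$. In the convergent
coordinates above, where the fixed points of $H_n$ are the vertices of $T$,
each compact subset of $T$ lies in $\Omega_n$ for large $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (3) follow from Proposition \ref{converge}, since in (3) we
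have $T\subset\Omega$. For the indices with $t_n=0$, part (2) follows from
Theorem \ref{twist-thm}, because the residues converge. So assume
$t_n\neq0$.

Given $\epsilon>0$, take $\delta$ from Lemma \ref{log-der}. The residues on
the two sides are opposite and $dw'=-dw$. So if $y_1$ is large, then for
all large $n$ the coefficient of $dw^3$ satisfies $|U_n+iR|\le\delta$ on
both lines $y=y_1$ and $y=L_n-y_1$. By the maximum modulus principle on the
annulus, this also holds between them. Put $y_0=y_1+\delta^{-1}$. All lines
with $y_0\le y\le L_n-y_0$ are then $(R,\delta)$-flat, and integrating the
estimate of Lemma \ref{log-der} along $x=0$ gives
$$
\left|\,\log\left|\frac{f_{n,j}(iL_n-iy_0)}{f_{n,j}(iy_0)}\right|
-\mu_j(L_n-2y_0)\right|\le\epsilon L_n .
$$
The numerator is $d_{n,j}$ times the value of $f'_{n,j}$ at
$w'=\beta_n+iy_0$. We may take $y_1$ so large that the limits $f_j$ and
$f_j'$ have no zeros on $\Imag w=y_0$ and $\Imag w'=y_0$ respectively,
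again by Lemma \ref{log-der}. Then that value of $f'_{n,j}$, and the
denominator, stay bounded away from 0 and $\infty$. As $\epsilon$ is
arbitrary,
$$L_n^{-1}\log|d_{n,j}|\to\mu_j .$$
The two limits follow from (\ref{twist-def}) and $\mu_1+\mu_2+\mu_3=0$. By
(\ref{signs}) and Theorem \ref{twist-thm}, $\mu_2$ has the sign of the
vertical twist parameter of the end.
\end{proof}

\begin{rem}
Along a continuous path of pairs $(C,U)$, normalize $f$ by a continuously
varying 1-jet at a continuously varying smooth point. Proposition
\ref{converge} applies at every value of the parameter, whether the curve
there is smooth or nodal. So the $\rp^2$ chart near that point and the
holonomy of the neck vary continuously, and so do its three fixed points as
long as it is hyperbolic. This gives Theorem \ref{families} in the form for
paths stated in \cite{loftin04}.
\end{rem}

\end{document}
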